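\documentclass[10pt]{amsart}
\usepackage{amssymb}
\usepackage{bm}
\usepackage[centertags]{amsmath}
\usepackage{amsfonts}
\usepackage{amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\rr}{\mathbb{R}}
\newcommand{\nn}{\mathbb{N}}
\newcommand{\qq}{\mathbb{Q}}
\newcommand{\ee}{\varepsilon}
\newcommand{\sbs}{\mathrm{SB}}
\newcommand{\sd}{\mathrm{SD}}
\newcommand{\diam}{\mathrm{diam}}
\newcommand{\bmu}{\bm{\mu}}

\begin{document}

\title{Definability under duality without selection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\footnotetext[1]{2020 \textit{Mathematics Subject Classification}: 03E15, 46B10.}
\footnotetext[2]{\textit{Key words}: separable duals, analytic sets, $\sigma$-compact sections.}

\begin{abstract}
We give a short proof of Dodos's theorem that the duals of the members of an analytic
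class of Banach spaces with separable dual form, up to isomorphism, an analytic class.
The proof rests on the weak* $\sigma$-compactness of norm open subsets of a separable dual.
\end{abstract}

\maketitle


\section{Introduction}

\noindent \textbf{(A)} Let $\sbs$ be the standard Borel space of closed linear subspaces
of $C(2^\nn)$, with the Effros--Borel structure, and let $\sd$ consist of those $X\in\sbs$
whose dual is separable (see \cite{Bos} and \cite{Kechris}). Analyticity in $\sbs$ is the
hypothesis of several universality theorems, such as those in \cite{DF}, so it matters
which operations preserve it. For duality the answer was found by P. Dodos
\cite[Theorem 1]{D}.

\begin{thm}
\label{t1} If $A\subseteq\sd$ is analytic, then so is
\[ A^*=\{Y\in\sbs: Y\cong X^* \text{ for some } X\in A\}. \]
\end{thm}

Dodos derives this from a selection theorem \cite[Proposition 2]{D}, which gives a norm
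dense sequence in the ball of $X^*$ as a Borel function of $X$, when $X$ ranges over a
Borel subset of $\sd$. To construct the selectors he shows that a Szlenk type derivative
is Borel, bounds the associated co-analytic rank, and applies the Arsenin--Kunugui theorem
at every stage of a transfinite recursion. B. M. Braga \cite{Br} later realized
$X\mapsto X^*$ by a Borel map on each Borel subset of $\sd$. His result implies
Theorem \ref{t1}, but its proof uses the same selection theorem.
\medskip

\noindent \textbf{(B)} The point of this note is that no selection is needed. The definition
of an analytic set may quantify existentially over sequences of functionals. It is
therefore enough to \textit{recognize} the sequences which span a dense subspace of $X^*$.

To make this precise, let $H$ be the closed unit ball of $C(2^\nn)^*$ with the weak*
topology, a compact metrizable space. We write $\bmu=(\mu_n)$ for elements of $H^\nn$ and put
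\[ D=\big\{(X,\bmu)\in\sbs\times H^\nn: \mathrm{span}\{\mu_n|_X:n\in\nn\}
\text{ is norm dense in } X^*\big\}. \]

\begin{prop}
\label{p2} If $A\subseteq\sd$ is analytic, then $D\cap(A\times H^\nn)$ is analytic.
\end{prop}

On its face, density is a co-analytic condition: it says that no functional lies outside
the closed span (compare \cite[Section 2]{VW}). But the functionals outside the closed span
form a norm open set. In a separable dual such a set is a countable union of closed balls,
and these are weak* compact. So we are projecting a Borel set with $\sigma$-compact
sections, and the projection is Borel.

This is the whole idea. Sections 2 and 3 contain the complete proof of Theorem \ref{t1}.
They use no derivative, rank or transfinite recursion, and the three textbook facts
quoted in \S 1.2 are all used in \cite{D} as well. Section 4 is not needed for that proof.
It shows that the Arsenin--Kunugui theorem and the separation theorem can also be
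removed, at the cost of one further page. We do not reprove the selection theorem of \cite{D}.

The $\sigma$-compactness of norm open sets in a separable dual is classical, and
describing an isomorphism by a pair of equivalent sequences is a standard device
(see \cite{Bos} and \cite{D}). Borel sets with $\sigma$-compact sections are used by
S. Vaes and L. Wouters \cite{VW} in their study of Borel fields of Banach spaces.
We are not aware of an earlier proof of Theorem \ref{t1} along the present lines.

\subsection{Notation} Scalars are real and $\cong$ denotes linear isomorphism.
Let $\Lambda$ be the countable set of finitely supported sequences of rationals. For
$a\in\Lambda$ and a sequence $\bm{v}=(v_n)$ in a vector space we write
$a\cdot\bm{v}=\sum_n a_nv_n$. For $X\in\sbs$ and $\mu\in C(2^\nn)^*$ we let $\|\mu\|_X$
be the norm of $\mu|_X$ in $X^*$. An \textit{$X$-ball} is a set of the form
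$\{\mu\in H:\|\mu-\nu\|_X\leq t\}$ with $\nu\in H$ and $t>0$. Topological terms applied to
$H$ refer to the weak* topology unless $\|\cdot\|_X$ is mentioned.

\subsection{The results we quote} Analytic sets are closed under countable unions,
countable intersections, and images and preimages under Borel maps. Apart from this
we use the following.
\begin{enumerate}
\item[(F1)] There are Borel maps $d_n:\sbs\to C(2^\nn)$ $(n\in\nn)$ such that
$\bm{d}(X)=\big(d_n(X)\big)$ is a dense sequence in the closed unit ball of $X$, for every
$X\in\sbs$. (Compose the Kuratowski--Ryll-Nardzewski selectors
\cite[Theorem 12.13]{Kechris} with $x\mapsto x/\max\{1,\|x\|\}$.)
\item[(F2)] Every analytic subset of $\sd$ is contained in a Borel subset of $\sd$.
(The set $\sd$ is co-analytic \cite[Theorem 33.24]{Kechris}, so Lusin's separation theorem
\cite[Theorem 14.7]{Kechris} applies.)
\item[(F3)] If $W$ is a standard Borel space, $P$ is Polish and $R\subseteq W\times P$ is a
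Borel set whose sections $R_w$ are all $\sigma$-compact (possibly empty), then the
projection of $R$ to $W$ is Borel. (This is the Arsenin--Kunugui theorem
\cite[Theorem 18.18]{Kechris}.)
\end{enumerate}


\section{Proof of Proposition \ref{p2}}

By (F1) we have $\|\mu\|_X=\sup_i|\mu(d_i(X))|$, and the evaluation map
$H\times C(2^\nn)\to\rr$ is continuous. This gives the first two properties below.
The third comes from the Hahn--Banach theorem.
\begin{enumerate}
\item[(P1)] For each $a\in\Lambda$, the map $(X,\bmu,\mu)\mapsto\|\mu-a\cdot\bmu\|_X$ is
Borel on $\sbs\times H^\nn\times H$.
\item[(P2)] Every $X$-ball is closed in $H$, hence compact.
\item[(P3)] Restriction maps $H$ onto the closed unit ball of $X^*$. In particular, if
$X\in\sd$, then the pseudometric space $(H,\|\cdot\|_X)$ is separable.
\end{enumerate}

\begin{proof}[Proof of Proposition \ref{p2}]
Use (F2) to choose a Borel set $Z$ with $A\subseteq Z\subseteq\sd$, and let
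\[ R=\big\{(X,\bmu,\mu)\in Z\times H^\nn\times H:
\inf_{a\in\Lambda}\|\mu-a\cdot\bmu\|_X>0\big\}. \]
By (P1), $R$ is Borel. The infimum is the distance from $\mu|_X$ to the span of the
functionals $\mu_n|_X$. Hence, by (P3), the projection of $R$ to $Z\times H^\nn$ is
$(Z\times H^\nn)\setminus D$.

Fix $(X,\bmu)\in Z\times H^\nn$. The infimum is a $1$-Lipschitz function of $\mu$ for
$\|\cdot\|_X$, so the section $R_{(X,\bmu)}$ is open in $(H,\|\cdot\|_X)$. This space is
separable, so the section is a countable union of $X$-balls. By (P2) it is $\sigma$-compact.

Now (F3) shows that $(Z\times H^\nn)\setminus D$ is Borel. Thus $D\cap(Z\times H^\nn)$ is
Borel, and its intersection with $A\times H^\nn$ is analytic.
\end{proof}


\section{Proof of Theorem \ref{t1}}

We claim that for $X,Y\in\sbs$ we have $Y\cong X^*$ if and only if there are
$\bmu\in H^\nn$ and an integer $k\geq1$ such that $(X,\bmu)\in D$ and
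\begin{equation}
\label{e1} \frac1k\,\|a\cdot\bm{d}(Y)\|\leq\|a\cdot\bmu\|_X\leq\|a\cdot\bm{d}(Y)\|
\quad\text{for all } a\in\Lambda.
\end{equation}
Suppose that $T:Y\to X^*$ is an isomorphism, scaled so that $\|T\|\leq1$. By (P3) we can
choose $\mu_n\in H$ with $\mu_n|_X=T(d_n(Y))$. Then \eqref{e1} holds for any
$k\geq\|T^{-1}\|$, and $(X,\bmu)\in D$ because the vectors $d_n(Y)$ span a dense subspace
of $Y$. Conversely, \eqref{e1} passes to real coefficients by continuity. It then shows that
$d_n(Y)\mapsto\mu_n|_X$ extends to a well-defined isomorphic embedding of $Y$ into $X^*$.
The range is closed, and it is dense when $(X,\bmu)\in D$. This proves the claim.

For fixed $k$, condition \eqref{e1} is Borel in $(X,Y,\bmu)$, by (F1) and by (P1) with
$\mu=0$. So the claim and Proposition \ref{p2} show that
\begin{equation}
\label{e2} \{(X,Y)\in A\times\sbs: Y\cong X^*\}
\end{equation}
is analytic. Its projection to the second coordinate is $A^*$. \qed
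\medskip

Projecting to the first coordinate instead, we recover \cite[Proposition 7]{D}.

\begin{cor}
If $A\subseteq\sd$ and $B\subseteq\sbs$ are analytic, then the set of those $X\in A$ whose
dual is isomorphic to a member of $B$ is analytic.
\end{cor}

\begin{proof}
It is the projection of the intersection of \eqref{e2} with $\sbs\times B$.
\end{proof}


\section{Further Remarks}

One may ask whether the depth of (F3) is essential to Theorem \ref{t1}. It is not.
We prove here the following uniform version of Proposition \ref{p2}, using neither (F2)
nor (F3). Since it gives $D\cap(A\times H^\nn)=Q\cap(A\times H^\nn)$ for every
$A\subseteq\sd$, it can replace Section 2, where only (P1)--(P3) need be kept.

\begin{prop}
\label{p4} There is an analytic set $Q\subseteq\sbs\times H^\nn$ such that
$D=Q\cap(\sd\times H^\nn)$.
\end{prop}

The proof uses the derivation of W. Szlenk \cite{Sz}, as does \cite{D}. However, we never
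bound its length or prove it to be Borel. We guess the order in which it removes basic
open sets, and show that every consistent guess is well-founded. This is in the spirit
of stage comparison arguments for inductive definitions \cite{Mo}.

Fix a countable base $(U_n)$ of $H$. Let $\diam_X$ denote diameter with respect to
$\|\cdot\|_X$, with $\diam_X(\varnothing)=0$. The next lemma is well known.

\begin{lem}
\label{l5} Let $X\in\sd$, $\ee>0$, and let $F\subseteq H$ be compact and non-empty. Then for
some $m$ we have $U_m\cap F\neq\varnothing$ and $\diam_X(U_m\cap F)\leq\ee$.
\end{lem}

\begin{proof}
By (P3), countably many $X$-balls of radius $\ee/2$ cover $F$. By (P2) and Baire's theorem,
one of them contains a non-empty relatively open subset of $F$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p4}]
Give $\qq$ the discrete topology. For $r\in\qq^\nn$ and $n\in\nn$ put
\[ F^r_n=H\setminus\bigcup\{U_m: r(m)<r(n)\}. \]
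Call $r$ an \textit{$\ee$-certificate} for $(X,\bmu)$ if
\begin{enumerate}
\item[(a)] $\diam_X(U_m\cap F^r_n)>\ee$ whenever $r(m)>r(n)$, and
\item[(b)] for every $n$ there is $a\in\Lambda$ such that $\|\mu-a\cdot\bmu\|_X\leq2\ee$ for
all $\mu\in U_n\cap F^r_n$.
\end{enumerate}
Let $Q$ be the set of pairs which have a $(1/k)$-certificate for every integer $k\geq1$.
\medskip

\noindent \textit{The set $Q$ is analytic.} The relation $\mu\in F^r_n$ is closed in $(r,\mu)$.
Condition (a) asks, for each pair $m,n$ with $r(m)>r(n)$, for two points of
$U_m\cap F^r_n$ at distance greater than $\ee$. So it is analytic in $(X,r)$.
For (b), fix $n$ and $a$ and consider the tuples
$\big((x_i),\bmu,r,\mu\big)$ in $C(2^\nn)^\nn\times H^\nn\times\qq^\nn\times H$ such that
\[ \mu\in F^r_n,\qquad \mu\in U_n \qquad\text{and}\qquad
\exists i\ \ |(\mu-a\cdot\bmu)(x_i)|>2\ee. \]
The first condition is closed and the other two are open, so these tuples form an $F_\sigma$
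set. Its projection along the last factor, which is compact, is again $F_\sigma$.
Substituting $x_i=d_i(X)$, we see that (b) is Borel in $(X,\bmu,r)$. Hence $Q$ is analytic.
\medskip

\noindent \textit{We have $D\subseteq Q\cap(\sd\times H^\nn)$.} Let $(X,\bmu)\in D$ and $\ee>0$.
Clearly $X\in\sd$. For $\xi<\omega_1$ define recursively
\[ L_\xi=H\setminus\bigcup\{U_m: \diam_X(U_m\cap L_\eta)\leq\ee \text{ for some } \eta<\xi\}. \]
These compact sets decrease, and by Lemma \ref{l5} they decrease strictly while they are
non-empty. As $H$ is second countable, some $L_\xi$ is empty. So for every $m$ there is a
least ordinal $\rho(m)$ with $\diam_X(U_m\cap L_{\rho(m)})\leq\ee$. Countable linear orders
embed in $\qq$, so we can choose $r\in\qq^\nn$ with $r(m)<r(n)\Leftrightarrow\rho(m)<\rho(n)$.
Then $F^r_n=L_{\rho(n)}$, and (a) follows from the minimality of $\rho(m)$. Condition (b)
holds because $\diam_X(U_n\cap F^r_n)\leq\ee$ and the functionals $(a\cdot\bmu)|_X$
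$(a\in\Lambda)$ are dense in $X^*$.
\medskip

\noindent \textit{We have $Q\cap(\sd\times H^\nn)\subseteq D$.} Let $X\in\sd$ and let $r$ be an
$\ee$-certificate for $(X,\bmu)$. We first show that the range of $r$ is well-ordered.
Suppose that $r(n_0)>r(n_1)>\cdots$ and put
\[ F=H\setminus\bigcup\{U_m: r(m)<r(n_i)\text{ for all } i\}. \]
This compact set contains every $F^r_{n_i}$, and $F^r_{n_1}\neq\varnothing$ by (a).
If $U_m$ meets $F$, then $r(m)\geq r(n_i)>r(n_{i+1})$ for some $i$, and (a) gives
\[ \diam_X(U_m\cap F)\geq\diam_X(U_m\cap F^r_{n_{i+1}})>\ee. \]
This contradicts Lemma \ref{l5}.

Now let $\mu\in H$. Among the indices $n$ with $\mu\in U_n$, choose one for which $r(n)$
is least. Then $\mu\in U_n\cap F^r_n$, so by (b) the functional $\mu|_X$ is within $2\ee$
of $\mathrm{span}\{\mu_j|_X:j\in\nn\}$. If $(X,\bmu)\in Q$, this holds for arbitrarily
small $\ee$, and (P3) gives $(X,\bmu)\in D$.
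\end{proof}


\begin{thebibliography}{99}

\bibitem[Bo]{Bos} B. Bossard, \textit{A coding of separable Banach spaces. Analytic and
coanalytic families of Banach spaces}, Fund. Math. 172 (2002), 117--152.

\bibitem[Br]{Br} B. M. Braga, \textit{Duality on Banach spaces and a Borel parametrized
version of Zippin's theorem}, Ann. Inst. Fourier (Grenoble) 65 (2015), 2413--2435.

\bibitem[D]{D} P. Dodos, \textit{Definability under duality}, Houston J. Math. 36 (2010),
781--792. Statement numbers refer to arXiv:0805.2036.

\bibitem[DF]{DF} P. Dodos and V. Ferenczi, \textit{Some strongly bounded classes of Banach
spaces}, Fund. Math. 193 (2007), 171--179.

\bibitem[Ke]{Kechris} A. S. Kechris, \textit{Classical Descriptive Set Theory},
Grad. Texts in Math. 156, Springer, 1995.

\bibitem[Mo]{Mo} Y. N. Moschovakis, \textit{Elementary Induction on Abstract Structures},
North-Holland, 1974.

\bibitem[Sz]{Sz} W. Szlenk, \textit{The non-existence of a separable reflexive Banach space
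universal for all separable reflexive Banach spaces}, Studia Math. 30 (1968), 53--61.

\bibitem[VW]{VW} S. Vaes and L. Wouters, \textit{Borel fields and measured fields of Polish
spaces, Banach spaces, von Neumann algebras and C*-algebras}, arXiv:2405.16603.

\end{thebibliography}

\end{document}
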